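\documentclass[11pt, a4paper]{article}
\usepackage{times}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{An explicit family of locally cyclic $\GL_2(p)$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each odd prime $p$, we write down elliptic curves whose $p$-division fields are locally cyclic extensions of $\Q$ with group $\GL_2(p)$. This gives a short proof of a theorem of Arias-de-Reyna and K\"onig, which needs neither the Green--Tao theorem nor Mazur's torsion theorem.
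\end{abstract}

\section{Introduction and main results}

A Galois extension of number fields is called \textit{locally cyclic} when all of its decomposition groups are cyclic. The condition is automatic at the archimedean places and at the unramified primes. Such extensions have applications to embedding problems, to weak approximation on norm-one tori and to intersective polynomials; these are surveyed in \cite[\S 1]{KK}, where it is asked whether every finite group has infinitely many locally cyclic realisations.

The aim of this note is to give a simple proof of the following answer for the groups $\GL_2(p)=\GL_2(\F_p)$.

\begin{thm}\label{thm:main}
For every odd prime $p$, the group $\GL_2(p)$ is the Galois group of infinitely many locally cyclic extensions of $\Q$. Explicitly, one may take the $p$-division fields of the elliptic curves
\begin{equation}\label{eq:curve}
y^2+xy=x^3+\frac{(1+432\,p^{p-1}\ell)^p-1}{432},
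\end{equation}
where $\ell$ runs through the primes congruent to $1$ modulo $p^2$.
\end{thm}

By twisting these fields, we also obtain infinitely many such extensions that are linearly disjoint over $\Q(\sqrt{p^\star})$, where $p^\star=(-1)^{(p-1)/2}p$; this is Corollary \ref{cor:disjoint}.

Solvable groups, among them $\GL_2(3)$, have locally cyclic realisations by the method of Shafarevich. The first infinite families with nonsolvable group were found by Kim and K\"onig \cite{KK}, by specialising regular extensions of $\Q(T)$. For $p\ge5$, the first assertion of Theorem \ref{thm:main} and the statement on linear disjointness are due to Arias-de-Reyna and K\"onig \cite{AK}, and we know of no other earlier proof. They use curves $y^2=(x-a)(x-b)(x-c)$, with $a,b,c$ chosen to approximate $p$-adically the $2$-torsion of a Tate curve and to give good reduction at $2$. The theorem of Green and Tao \cite{GT} allows them to make the three differences of $a,b,c$, up to fixed factors, simultaneously prime and congruent to $1$ modulo $p$. They then determine the Galois group with the help of Mazur's torsion theorem \cite{Mazur}.

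We keep the two local criteria of \cite{AK}: the Tate parameter at $p$ should be a $p$-th power, and the other ramified primes should be congruent to $1$ modulo $p$. What is new here is that a polynomial identity suffices to meet them. The curve $y^2+xy=x^3+t$ has discriminant $-t(1+432t)$, and the substitution $1+432t=u^p$ turns this into
\[
-u^p\cdot\frac{u-1}{432}\cdot\frac{u^p-1}{u-1}.
\]
The first factor is a $p$-th power, so it causes no ramification. The second can be chosen freely. The third is a value of the $p$-th cyclotomic polynomial, so its prime divisors other than $p$ are automatically congruent to $1$ modulo $p$. Thus no simultaneous prime values are required. The place of Mazur's theorem is taken by counting four points over $\F_2$.

The separate ingredients are well known. That $p$-th powers in the discriminant cause no ramification is familiar from Frey--Hellegouarch curves \cite[\S 4]{Serre87}, and power substitutions are used in \cite[\S 4]{KK} to remove inertia when constructing locally abelian extensions. The fact about cyclotomic values is classical. The family $y^2+xy=x^3+t$ was used by Daniels \cite{Daniels} to produce large Galois images, and our surjectivity argument is Serre's argument for semistable curves \cite[\S 5.4]{Serre72}, which we reproduce in full.

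Section \ref{sec:Tate} describes the local Galois action on the $p$-torsion of $y^2+xy=x^3+t$. In Section \ref{sec:construction} we choose $t$, prove Theorem \ref{thm:main}, and finally carry out the twisting.

\section{The Tate curve}\label{sec:Tate}

Throughout, $p$ is a fixed odd prime, $\zeta_m$ is a primitive $m$-th root of unity, $G_\Q=\Gal(\overline{\Q}/\Q)$, and $\chi:G_\Q\to\F_p^\times$ is the cyclotomic character. For a prime $r$, we write $v_r$ for the $r$-adic valuation and $I_r\subset D_r\subset G_\Q$ for an inertia and a decomposition group at $r$, and we identify $D_r$ with $\Gal(\overline{\Q}_r/\Q_r)$. Apart from basic facts on elliptic curves, we only need Tate's uniformisation \cite[Chapter V, \S 3 and \S 5]{Advanced}.

\begin{thm}[Tate]\label{thm:Tate}
Let $E/\Q_r$ be an elliptic curve with multiplicative reduction. There are a nonzero $q\in r\Z_r$ with
\[
j(E)=q^{-1}+744+196884q+\cdots
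\]
(a series with integer coefficients) and a group isomorphism $\overline{\Q}_r^{\times}/q^{\Z}\to E(\overline{\Q}_r)$ which commutes with the action of $I_r$. If the reduction is split, it commutes with the action of $D_r$.
\end{thm}

For any choice of a $p$-th root $q^{1/p}$, the images of $\zeta_p$ and $q^{1/p}$ form a basis of $E[p]$. In this basis an element $\sigma$ of $I_r$, or of $D_r$ in the split case, acts by the matrix
\begin{equation}\label{eq:matrix}
\begin{pmatrix}\chi(\sigma)&\kappa(\sigma)\\0&1\end{pmatrix},
\qquad\text{where }\ \sigma(q^{1/p})=\zeta_p^{\kappa(\sigma)}q^{1/p}.
\end{equation}

Now let $t$ be a positive integer, and consider the elliptic curve
\[
E:\ y^2+xy=x^3+t,\qquad\text{with}\quad c_4=1,\quad \Delta=-t(1+432t),\quad j(E)=1/\Delta.
\]
Let $\rho:G_\Q\to\GL_2(p)$ be the representation on $E[p]$. The Weil pairing gives $\det\rho=\chi$.

\begin{lem}\label{lem:local}
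Let $r\neq p$ be a prime.
\begin{enumerate}[(a)]
\item The group $\rho(I_r)$ is trivial if $p\mid v_r(\Delta)$, and has order $p$ otherwise.
\item If $r\mid t$ and $r\equiv1\pmod p$, then $\rho(D_r)$ has order $1$ or $p$.
\item If $t=p^pn$ with $n\equiv1\pmod{p^2}$, then $\rho|_{D_p}\cong\chi\oplus1$. In particular, $\rho(D_p)$ is cyclic.
\end{enumerate}
\end{lem}

\begin{proof}
As $c_4=1$, the reduction is multiplicative at every prime dividing $\Delta$ \cite[VII.5.1]{AEC}, and there $q$ and $\Delta$ have the same valuation. At a prime dividing $t$ the reduction is split, since the reduced curve $y(y+x)=x^3$ has rational tangents at its node.

(a) If $r\nmid\Delta$, the reduction is good and $\rho(I_r)$ is trivial \cite[VII.4.1]{AEC}. Otherwise we use \eqref{eq:matrix}. The character $\chi$ is trivial on $I_r$, and $\kappa$ vanishes on $I_r$ exactly when $\Q_r(q^{1/p})/\Q_r$ is unramified. Since $r\ne p$, this happens if and only if $p\mid v_r(q)$.

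(b) Here \eqref{eq:matrix} holds on $D_r$, and $\chi$ is trivial on $D_r$ because $\zeta_p\in\Q_r$.

(c) Multiplying the expansion of $j(E)=1/\Delta$ by $q\Delta$, we find that the Tate parameter at $p$ satisfies
\[
q=\Delta\,(1+744q+\cdots)=(-p)^p\cdot n\cdot(1+432t)\cdot(1+744q+\cdots).
\]
Since $v_p(q)=v_p(t)=p$, the last three factors lie in $1+p^2\Z_p=(1+p\Z_p)^p$. We may therefore take $q^{1/p}\in\Q_p$, and then \eqref{eq:matrix} holds on $D_p$ with $\kappa=0$.
\end{proof}

\section{Construction of the extensions}\label{sec:construction}

We first show that the $p$-division field of \eqref{eq:curve} is locally cyclic, then compute its Galois group, and lastly twist it. The only existence statement about primes that we use is that infinitely many primes split completely in any given finite Galois extension of $\Q$.\footnote{This is elementary: by Euclid's argument, the minimal polynomial of an integral primitive element has a root modulo infinitely many primes, and those which do not divide its discriminant split completely.} For $\Q(\zeta_{p^2})$, it says that there are infinitely many primes $\ell\equiv1\pmod{p^2}$.

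\subsection{Choosing the parameter}

Fix a prime $\ell\equiv1\pmod{p^2}$, and put
\[
d=432\,p^{p-1}\ell,\qquad u=1+d,\qquad t=\frac{u^p-1}{432},\qquad w=\frac{u^p-1}{pd}.
\]
For this value of $t$, the curve $E$ of Section \ref{sec:Tate} is the curve \eqref{eq:curve}. We write $L_\ell=\Q(E[p])$. Directly from the definitions,
\begin{equation}\label{eq:Delta}
t=p^p\,\ell w\qquad\text{and}\qquad\Delta=-tu^p=-(pu)^p\,\ell w.
\end{equation}

\begin{lem}\label{lem:w}
The number $w$ is an integer congruent to $1$ modulo $d$, and all its prime divisors are congruent to $1$ modulo $p$.
\end{lem}

\begin{proof}
As $p\mid d$ and $p\ge3$, the binomial theorem gives
\[
w=1+\sum_{i=2}^{p-1}\frac1p\binom{p}{i}d^{\,i-1}+\frac dp\,d^{\,p-2}\in1+d\Z.
\]
A prime $r$ dividing $w$ therefore divides $u^p-1$ but not $d=u-1$. So $u$ has order $p$ in $\F_r^\times$, and $p\mid r-1$.
\end{proof}

Since $2p^2\ell$ divides $d$, we have $u\equiv w\equiv1\pmod{2p^2\ell}$. Hence \eqref{eq:Delta} shows that
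\begin{equation}\label{eq:facts}
t\text{ and }\Delta\text{ are odd},\qquad \ell w\equiv1\pmod{p^2},\qquad v_\ell(\Delta)=1.
\end{equation}

\begin{cor}\label{cor:cyclic}
The extension $L_\ell/\Q$ is locally cyclic, and its inertia group at $\ell$ has order $p$.
\end{cor}

\begin{proof}
A prime $r\nmid p\ell w$ satisfies $p\mid v_r(\Delta)$ by \eqref{eq:Delta}, so it is unramified by Lemma \ref{lem:local}(a). A prime $r\mid\ell w$ divides $t$ and is congruent to $1$ modulo $p$, so $\rho(D_r)$ is cyclic by Lemma \ref{lem:local}(b). In view of \eqref{eq:facts}, the group $\rho(D_p)$ is cyclic by Lemma \ref{lem:local}(c), and $\rho(I_\ell)$ has order $p$ by Lemma \ref{lem:local}(a).
\end{proof}

\subsection{The Galois group}

\begin{prop}\label{prop:surjective}
The conjugates of $\rho(I_\ell)$ in $\rho(G_\Q)$ generate $\SL_2(p)$, and $\rho(G_\Q)=\GL_2(p)$.
\end{prop}

\begin{proof}
Suppose that $G_\Q$ stabilises a line in $E[p]$. It then acts on the line and on the quotient through two characters with values in $\F_p^\times$. For $r\ne p$ both are trivial on $I_r$, because $\rho(I_r)$ has order $1$ or $p$. By Lemma \ref{lem:local}(c), one of the two is trivial on $I_p$ as well, and this character is trivial by Minkowski's theorem. Thus every element of $G_\Q$ has the eigenvalue $1$ on $E[p]$.

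Apply this to a Frobenius element at $2$. By \eqref{eq:facts}, the curve $E$ has good reduction $\widetilde E:y^2+xy=x^3+1$ at $2$. Reduction is injective on $E[p]$ \cite[VII.3.1]{AEC}, so $\widetilde E(\F_2)$ contains a point of order $p$. This is impossible, since
\[
\widetilde E(\F_2)=\{\mathcal O,\ (0,1),\ (1,0),\ (1,1)\}
\]
has order $4$. Hence no line is stable.

The group $\rho(I_\ell)$ has order $p$, so it is unipotent and its fixed vectors form a line. As this line is not stable, some conjugate of $\rho(I_\ell)$ in $\rho(G_\Q)$ fixes a different line. In a basis taken from these two lines, the two groups are
$\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\ *&1\end{smallmatrix}\right)$,
which generate $\SL_2(p)$. Finally, $\det\rho=\chi$ is surjective.
\end{proof}

By Corollary \ref{cor:cyclic} and Proposition \ref{prop:surjective}, each $L_\ell$ is a locally cyclic $\GL_2(p)$-extension of $\Q$ in which $\ell$ ramifies. A number field has only finitely many ramified primes, so infinitely many of the fields $L_\ell$ are distinct. This proves Theorem \ref{thm:main}.

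\subsection{Linear disjointness via twisting}

Let $k=\Q(\sqrt{p^\star})$ be the quadratic subfield of $\Q(\zeta_p)$. All the fields $L_\ell$ contain $\Q(\zeta_p)$. The idea of reducing the common subfield to $k$ by a central twist is taken from \cite{AK}; we carry it out with a single character of prime conductor.

\begin{lem}\label{lem:twist}
For every finite Galois extension $M/\Q$ containing $k$, there is a locally cyclic extension $K/\Q$ with group $\GL_2(p)$ such that $K\cap M=k$.
\end{lem}

\begin{proof}
Choose a prime $\ell\equiv1\pmod{p^2}$ unramified in $M$. Let $\rho$ be as above, and let $S$ be the set of primes ramified in $L_\ell$, so that $\ell\in S$. Take an odd prime $s$ which splits completely in the field generated by $M$, $L_\ell$, $\zeta_{p-1}$ and the $(p-1)$-th roots of the elements of $S$. Then $s\notin S$, the group $\rho(D_s)$ is trivial, $p-1$ divides $s-1$, and every $r\in S$ is a $(p-1)$-th power modulo $s$. Choose a surjective character
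\[
\psi:G_\Q\longrightarrow\Gal(\Q(\zeta_s)/\Q)=\F_s^\times\longrightarrow\F_p^\times.
\]
It is unramified at all primes other than $s$, and $\psi(I_s)=\F_p^\times$. For $r\in S$ it is trivial on $D_r$, because the image of $D_r$ in $\F_s^\times$ is generated by $r$.

Put $\rho'=\psi\otimes\rho$, and let $K$ be the fixed field of its kernel. The representation $\rho'$ equals $\rho$ on $D_r$ for $r\in S$, equals the scalar character $\psi$ on $D_s$, and is unramified at the remaining primes. So $K/\Q$ is locally cyclic. The image of $\rho'$ contains the group $Z=\rho'(I_s)$ of all scalars, hence it contains every $\rho(\sigma)=\psi(\sigma)^{-1}\rho'(\sigma)$. Thus $\rho'$ identifies $\Gal(K/\Q)$ with $\GL_2(p)$.

As $s$ and $\ell$ are unramified in $M$, the normal subgroup $\Gal(K/K\cap M)$ contains $\rho'(I_s)=Z$ and $\rho'(I_\ell)=\rho(I_\ell)$. By Proposition \ref{prop:surjective} it contains $Z\cdot\SL_2(p)$, the group of matrices with square determinant. The fixed field of the latter group is $k$, because $\det\rho'=\psi^2\chi$. Therefore $K\cap M\subseteq k\subseteq K$, and the lemma follows.
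\end{proof}

\begin{cor}\label{cor:disjoint}
For every odd prime $p$, there is an infinite sequence $K_1,K_2,\dots$ of locally cyclic $\GL_2(p)$-extensions of $\Q$ which are linearly disjoint, and in particular pairwise so, over $\Q(\sqrt{p^\star})$.
\end{cor}

\begin{proof}
Define $K_i$ inductively by applying Lemma \ref{lem:twist} to the compositum $M=kK_1\cdots K_{i-1}$. The fields $K_i$ and $M$ are Galois over $k$ and meet in $k$, so they are linearly disjoint over $k$.
\end{proof}

\end{document}
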